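\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
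\title[Plurigenera of non-K\"ahler degenerations]{Plurigenera of non-K\"ahler semistable degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semistable degenerations whose canonical bundle is nonnegative on the curves of the double locus. No K\"ahler metric is assumed on the total space, on the central fiber or on the general fiber. For such degenerations of threefolds with K\"ahler components, we prove Nakayama's conjecture on the lower semicontinuity of plurigenera. In every dimension, if the components are projective and one of them is of general type, we prove that the degeneration is Moishezon with smooth fibers of general type, as conjectured by Koll\'ar. We also prove that pluricanonical sections extend from any central fiber in Fujiki class $\mathcal C$ with semiample canonical sheaf and canonical or semistable singularities.
\end{abstract}

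\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The behavior of plurigenera in families is a basic question of bimeromorphic classification. They are constant in smooth projective families by Siu's theorem \cite{Siu98,Siu02}. When the central fiber is allowed to break into components, equality is replaced by an inequality. This was proved by Nakayama \cite{Nak04} for fibers of general type and by Takayama in general.

Let $g:X\to\DD$ be a proper surjective morphism with connected fibers from a complex manifold to a disc, and let $Y_i$ be the irreducible components of $X_0$. We write $P_m(g):=\rank g_*\omega_X^{\otimes m}$ for the $m$-th plurigenus of a general fiber. The morphism $g$ is \emph{Moishezon} if it is bimeromorphic to a projective morphism.

\begin{theorem}\cite{Tak07}\label{thm:takayama}
If $g$ is Moishezon, then $\sum_iP_m(Y_i)\le P_m(g)$ for all $m\geq 1$.
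\end{theorem}

Two conjectures predict that no hypothesis on $g$ is needed.

\begin{conjecture}[Nakayama's Conjecture L, \cite{Nak86,Nak87}]\label{conj:L}
If every $Y_i$ is in Fujiki class $\mathcal C$, then $\sum_iP_m(Y_i)\le P_m(g)$ for all $m\ge1$.
\end{conjecture}

\begin{conjecture}[Koll\'ar, \cite{Kol22}]\label{conj:K}
If some $Y_i$ is of general type, then, over a smaller disc, $g$ is Moishezon and $X_t$ is of general type for $t\ne0$.
\end{conjecture}

Koll\'ar \cite{Kol21} proved both when $X_0$ is a projective variety of general type with canonical singularities. Rao and Tsai \cite{RT20} proved the invariance of plurigenera for smooth families all of whose fibers are Moishezon. There has recently been much progress for smooth K\"ahler families; see \cite{DNWZ26,HL26} and the references there. For reducible central fibers, Chen, Rao and Wang obtained the following answer to a problem of Matsumura.

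\begin{theorem}\cite[Theorem 1.2]{CRW26}\label{thm:CRW}
Assume that $X_0$ is a simple normal crossing divisor, that $g$ is bimeromorphic to a K\"ahler family, and that $K_X$ is $g$-nef. Then, after shrinking $\DD$, the maps $H^q(X,mK_X)\to H^q(X_0,mK_X|_{X_0})$ are surjective for all $m\ge1$ and $q\geq 0$.
\end{theorem}

The hypothesis of Conjecture \ref{conj:L} provides no such K\"ahler model. Projective components can be glued along an automorphism of infinite order and then smoothed, and the general fiber need not even be in class $\mathcal C$ (Example \ref{ex:K3}).

We call $g$ \emph{semistable} if it is smooth over $\DD\setminus\{0\}$ and $X_0$ is a reduced simple normal crossing divisor. In this case $D$ denotes the double locus of $X_0$ and $D_i:=D\cap Y_i$, so that $K_X|_{Y_i}=K_{Y_i}+D_i$. We replace the K\"ahler hypothesis by the condition
\begin{equation}\tag{N}\label{N}
K_X\cdot C\ge0\quad\text{for every compact curve }C\subset D.
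\end{equation}
This is weaker than the nefness of $K_X$. It holds, for example, if $D$ is a disjoint union of manifolds with nef canonical bundle. If the $Y_i$ are projective, it also holds whenever $D$ contains no rational curve, by the cone theorem. Our main results are the following.

\begin{theorem}\label{thm:threefold}
Let $g:X\to\DD$ be a semistable degeneration of threefolds satisfying \eqref{N}, and assume that every $Y_i$ is K\"ahler. Then
\[
\sum_iP_m(Y_i)\le P_m(g)\quad\text{for all }m\ge1.
\]
If moreover every $K_{Y_i}+D_i$ is pseudoeffective, then every section of $mK_X|_{X_0}$ extends to a neighborhood of $X_0$.
\end{theorem}

\begin{theorem}\label{thm:volume}
Let $g:X\to\DD$ be a semistable degeneration of relative dimension $n\geq 2$ satisfying \eqref{N}, and assume that every $Y_i$ is projective. Put $\vol(g):=\limsup_m n!\,P_m(g)/m^n$. Then
\[
\vol(g)\ge\sum_i\vol(K_{Y_i}).
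\]
If moreover every $K_{Y_i}+D_i$ is pseudoeffective, then $\vol(g)=\sum_i\vol(K_{Y_i}+D_i)$.
\end{theorem}

\begin{corollary}\label{cor:kollar}
In the situation of Theorem \ref{thm:threefold} or Theorem \ref{thm:volume}, assume that some $Y_i$ is of general type. Then $g$ is Moishezon, $X_t$ is of general type for all $t\neq0$, and $\sum_iP_m(Y_i)\le P_m(g)$ for all $m\ge1$.
\end{corollary}

Theorem \ref{thm:volume} uses neither abundance nor the termination of arbitrary flips. Theorem \ref{thm:threefold} rests on the next extension theorem, which holds in every dimension. A \emph{mild} degeneration is one that is semistable along the non-normal locus of $X_0$, while $X_0$ has canonical singularities elsewhere (see Definition \ref{def:mild}).

\begin{theorem}\label{thm:extension}
Let $g:X\to\DD$ be a mild degeneration. Assume that the components of $X_0$ are in class $\mathcal C$ and that $K_{X_0}$ is semiample. Then
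\[
\bigl(R^qg_*\omega_X^{[m]}\bigr)_0\longrightarrow H^q\bigl(X_0,\omega_{X_0}^{[m]}\bigr)
\]
is surjective for all $m\ge1$ and $q\ge0$. In particular, for each $m$ we have $P_m(X_t)=h^0(X_0,\omega_{X_0}^{[m]})$ for all small $t\ne0$.
\end{theorem}

For irreducible $X_0$, the last assertion is \cite[Conjecture 17]{Kol21} over a disc, in the class $\mathcal C$ form suggested there. The smooth case is due to Levine \cite{Lev83} and the terminal case to Koll\'ar and Mori \cite[12.5.5]{KM92}.

We do not prove Conjectures \ref{conj:L} and \ref{conj:K} in full. Remark \ref{rmk:open} describes what stands in the way of removing \eqref{N}.

\medskip
\noindent\textbf{Levine's method and our approach:}
Levine extends a general section $s$ of $rK_{X_0}$ order by order. He uses the Hodge theory of the relative de Rham complex of the cyclic cover defined by $s$, and this is where the singularities are restricted. We use only the structure sheaf of the cover. As in the work of Du Bois and Jarraud \cite{DJ74}, its cohomology comes from topological classes, and these lift to every thickening. The obstruction to extending $s$ is $r$ times the obstruction to extending the multivalued canonical form $s^{1/r}$. The latter pairs to zero with every topological class, so the obstruction vanishes by Serre duality.

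To reach a semiample central fiber we need a minimal model program, although $X_0$ has no polarization. We show that under \eqref{N} the program of each $(Y_i,D_i)$ stays away from $D_i$, unless it ends with a $\PP^1$-bundle that can be blown down in $X$. So the components can be treated one at a time, each with its own polarization, and the steps extend to $X$ by the method of \cite{KM92,Kol21}. In dimension three we then apply Das's abundance theorem \cite{Das26} for slc threefolds with K\"ahler normalization. In higher dimension we stop the program early and bound the first cohomology.

Section \ref{sec:prelim} collects the facts that we use. Theorem \ref{thm:extension} is proved in Section \ref{sec:extension}, and the minimal model program is set up in Section \ref{sec:mmp}. Sections \ref{sec:threefold} and \ref{sec:volume} contain the proofs of Theorems \ref{thm:threefold} and \ref{thm:volume}. Examples are given in Section \ref{sec:examples}.

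\section{Preliminaries}\label{sec:prelim}

The coordinate on $\DD$ is $t$, and we shrink $\DD$ whenever necessary. We trivialize $\omega_\DD$ by $dt$.

\begin{definition}\label{def:mild}
A flat proper morphism of complex spaces $g:X\to\DD$ is a \emph{mild degeneration} of relative dimension $n$ if $X_0$ is connected, reduced and of pure dimension $n$, its irreducible components $Y_i$ are normal, and at each point of $X_0$ one of the following holds:
\begin{enumerate}
\item $X_0$ is normal and has canonical singularities;
\item $X$ is smooth and $t=x_1\cdots x_p$ in suitable local coordinates.
\end{enumerate}
We let $D$ be the non-normal locus of $X_0$ and $D_i:=D\cap Y_i$. Thus $D_i$ is a simple normal crossing divisor contained in the smooth locus of $Y_i$. We put
\[
L_m:=\omega_X^{[m]}\quad(m\in\Z),\qquad X^{(k)}:=(t^{k+1}=0),\qquad L_m^{(k)}:=L_m|_{X^{(k)}}.
\]
\end{definition}

\begin{lemma}\label{lem:CM}
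Let $g$ be a mild degeneration. After shrinking $\DD$, the following hold.
\begin{enumerate}
\item The space $X$ and the fibers $X_t$, $t\neq0$, have canonical singularities.
\item Every $L_m$ is Cohen--Macaulay, and $L_m|_{X_t}=\omega_{X_t}^{[m]}$ for all $t$.
\item The space $H^q(X^{(k)},L_m^{(k)})$ is dual to $H^{n-q}(X^{(k)},L_{1-m}^{(k)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (2) are local, and they are clear near points of the second kind. Near points of the first kind, (1) is \cite[VI.5.2]{Nak04}; see also \cite[Lemma 10 and Remark 10.3]{Kol21}. A local index one cover of $X$ is canonical, hence Cohen--Macaulay. Each $L_m$ is locally a direct summand of the direct image of its structure sheaf. So $L_m$ and $L_m|_{X_t}$ are Cohen--Macaulay, and the latter agrees with $\omega_{X_t}^{[m]}$ in codimension one. This gives (2).

By (2) we have $R\mathcal Hom(L_m,\omega_X)=L_{1-m}$. The dualizing sheaf of the principal divisor $X^{(k)}$ is $L_1^{(k)}$, so the dual of $L_m^{(k)}$ is $L_{1-m}^{(k)}$. Now (3) is Serre duality for compact complex spaces \cite{RR70}.
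\end{proof}

Since $X$ is canonical, the sheaf $g_*L_m$ is a bimeromorphic invariant for $m\ge1$. We continue to write $P_m(g)$ for its rank.

The next lemma is a form of the Du Bois property \cite{DJ74,DB81}.

\begin{lemma}\label{lem:hodge}
Let $V$ be a reduced compact complex space whose components are normal and in class $\mathcal C$. Assume that every point of $V$ is a rational singularity or a normal crossing point. Then $H^q(V,\C)\to H^q(V,\OO_V)$ is surjective for all $q$.
\end{lemma}

\begin{proof}
The cohomology of a compact space in class $\mathcal C$ carries a functorial mixed Hodge structure, computed from a simplicial resolution $V_\bullet\to V$ by compact K\"ahler manifolds \cite{Del74,Fuj80}. We have $\operatorname{Gr}_F^0H^q(V)=H^q(V_\bullet,\OO_{V_\bullet})$. Hence the surjection onto this quotient factors as
\[
H^q(V,\C)\longrightarrow H^q(V,\OO_V)\overset{a}{\longrightarrow}\operatorname{Gr}_F^0H^q(V),
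\]
and it suffices to show that $a$ is injective.

Let $\rho:\widetilde V\to V$ resolve the singular points of the normal locus and be an isomorphism elsewhere. Then $R\rho_*\OO_{\widetilde V}=\OO_V$, and $\widetilde V$ has simple normal crossings. The Mayer--Vietoris resolution by the strata gives $\operatorname{Gr}_F^0H^q(\widetilde V)=H^q(\widetilde V,\OO_{\widetilde V})$. Therefore $\rho^*\circ a$ is an isomorphism.
\end{proof}

We need Koll\'ar's extension of the steps of the minimal model program in the following form.

\begin{proposition}\label{pro:step}
Let $g$ be a mild degeneration and $Y$ a component of $X_0$. Let $\phi:Y\to Z$ be a projective $K_Y$-negative divisorial or flipping contraction with $\Ex(\phi)\cap D=\emptyset$, and let $Y\dashrightarrow Y^+$ be the resulting step. Then there is a mild degeneration $X^+\to\DD$ whose central fiber is obtained from $X_0$ by replacing $Y$ with $Y^+$. There is also a bimeromorphic map $X\dashrightarrow X^+$ over $\DD$ which induces the given step and is an isomorphism near $X_0\setminus\Ex(\phi)$.
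\end{proposition}

\begin{proof}
For projective irreducible $X_0$ this is \cite[Theorem 2]{Kol21}. We recall the proof \cite[Paragraph 8]{Kol21}, which is local over $Z$ after its first step.

Extend $\phi$ by the identity on the other components to $\phi_0:X_0\to\mathcal Z_0$. We have $\phi_{0*}\OO_{X_0}=\OO_{\mathcal Z_0}$ and $R^1\phi_{0*}\OO_{X_0}=0$. By \cite[11.4]{KM92}, $\phi_0$ extends to a morphism $\Phi:X\to\mathcal Z$ onto a flat deformation of $\mathcal Z_0$. This morphism is an isomorphism near $X_0\setminus\Ex(\phi)$, and it is projective since $-K_X$ is $\Phi$-ample.

Near the compact set $\phi(\Ex(\phi))$, the central fiber is $Z$, and its preimage has canonical singularities. There Nakayama's extension theorem for projective bimeromorphic morphisms (\cite[VI.3.8]{Nak04}, \cite[Theorem 9]{Kol21}) gives $\omega_{\mathcal Z}^{[m]}|_Z=\omega_Z^{[m]}$ for all $m\geq0$. By \cite[Lemma 11]{Kol21}, the algebra $\bigoplus_m\omega_{\mathcal Z}^{[m]}$ is finitely generated near this set. We take $X^+:=\Proj_{\mathcal Z}\bigoplus_m\omega_{\mathcal Z}^{[m]}$. Its central fiber is as stated, and it is mild because $Y^+$ is canonical.
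\end{proof}

In dimension three we use two further results.

\begin{theorem}\cite[Theorems 1.1 and 1.2]{DH25}\label{thm:DH}
Let $(Y,B)$ be a $\Q$-factorial compact K\"ahler dlt pair of dimension $3$. There is a finite sequence of $(K_Y+B)$-flips and divisorial contractions of compact K\"ahler spaces with the following outcome. If $K_Y+B$ is pseudoeffective, it becomes nef. Otherwise, the sequence ends with a Mori fiber space.
\end{theorem}

\begin{theorem}\cite[Corollary 1.4]{Das26}\label{thm:Das}
Let $V$ be a connected compact slc threefold whose normalization is K\"ahler. If $K_V$ is nef, then it is semiample or numerically trivial.
\end{theorem}

Here nefness is understood on the normalization. The algebraic predecessor of Theorem \ref{thm:Das} is due to Fujino \cite{Fu00}.

\section{Extension from a Semiample Central Fiber}\label{sec:extension}

In this section $g$ is as in Theorem \ref{thm:extension}. Fix $r\ge2$ such that $L_r$ is invertible and $L_r^{(0)}$ is globally generated. Let $s\in H^0(X_0,L_r^{(0)})$ be general, and let $B$ be its zero divisor, which may be empty.

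Multiplication by $s$ makes $\bigoplus_{j=0}^{r-1}L_{-j}^{(0)}$ an algebra. It defines a cyclic cover $\pi:V\to X_0$. The decomposition into eigensheaves of the group of $r$-th roots of unity gives
\[
\pi_*\C_V=\bigoplus_{j=0}^{r-1}\LL_j,\qquad \varphi_j(s):\LL_j\longrightarrow L_{-j}^{(0)}.
\]
The fiber of $\pi$ over a point of $B$ is a single point. Hence, for $j\ne0$, the stalks of $\LL_j$ along $B$ are zero.

\begin{lemma}\label{lem:surj}
The map $H^q(X_0,\LL_j)\to H^q(X_0,L_{-j}^{(0)})$ is surjective for all $q$ and $0\le j<r$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $B$ is transverse to the strata of $D$, so $V$ has simple normal crossings over a neighborhood of $D$. On $X_0\setminus D$ the pair $(X_0,(1-\frac1r)B)$ is klt. Over this set $V$ is Cohen--Macaulay and smooth in codimension one, and $K_V=\pi^*(K_{X_0}+(1-\frac1r)B)$. So $V$ is klt there and has rational singularities. The components of $V$ are finite over spaces in class $\mathcal C$, hence they are in class $\mathcal C$. Apply Lemma \ref{lem:hodge} and take eigenspaces.
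\end{proof}

Let $U\subset X_0$ be open, and let $s'\in H^0(U,L_r^{(k)})$ be a lift of $s|_U$. It defines an algebra structure $\mathcal A(s')$ on $\bigoplus_{j=0}^{r-1}L_{-j}^{(k)}|_U$, and thus a nilpotent thickening of $\pi^{-1}(U)$. The underlying topological space is unchanged. So the locally constant functions give maps of sheaves of $\C$-vector spaces
\[
\varphi_j(s'):\LL_j|_U\longrightarrow L_{-j}^{(k)}|_U,
\]
which commute with shrinking $U$ and with decreasing $k$. Put $\LL:=\LL_{r-1}$ and
\[
\psi(s'):=s'\cdot\varphi_{r-1}(s'):\LL|_U\longrightarrow L_1^{(k)}|_U.
\]
This map plays the role of the multivalued canonical form $(s')^{1/r}$.

\begin{lemma}\label{lem:change}
Let $s'$ and $s''=s'+t^{k+1}e$ be two lifts of $s|_U$ to $X^{(k+1)}$, where $e\in H^0(U,L_r^{(0)})$. Then
\begin{equation}\label{eq:change}
\psi(s'')-\psi(s')=\frac{t^{k+1}}{r}\,e\cdot\varphi_{r-1}(s).
\end{equation}
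\end{lemma}

\begin{proof}
Since $\LL$ has zero stalks along $B$, we may assume that $U\cap B=\emptyset$. Then $s''=u^rs'$, where $u=1+t^{k+1}e/(rs)$. Multiplication by $u^{-j}$ on the $j$-th summand is an isomorphism of $\C$-algebras $\mathcal A(s')\to\mathcal A(s'')$. It is the identity modulo $t$, so it preserves each locally constant function. Thus $\varphi_j(s'')=u^{-j}\varphi_j(s')$, and therefore $\psi(s'')=u\,\psi(s')$. This is \eqref{eq:change}.
\end{proof}

\begin{proposition}\label{pro:lift}
Every lift $s_k\in H^0(X_0,L_r^{(k)})$ of $s$ extends to $X^{(k+1)}$.
\end{proposition}

\begin{proof}
Choose local extensions $s_\alpha$ of $s_k$ on an open cover $\{U_\alpha\}$, and write $s_\beta-s_\alpha=t^{k+1}e_{\alpha\beta}$. The obstruction to a global extension is the class $e\in H^1(X_0,L_r^{(0)})$ of this cocycle.

\textbf{Step 1:} Consider the exact sequence
\[
0\longrightarrow L_1^{(0)}\overset{t^{k+1}}{\longrightarrow}L_1^{(k+1)}\longrightarrow L_1^{(k)}\longrightarrow0.
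\]
The map $H^n(L_1^{(0)})\to H^n(L_1^{(k+1)})$ is Serre dual to the restriction map
\[
H^0(\OO_{X^{(k+1)}})\longrightarrow H^0(\OO_{X_0})=\C,
\]
so it is injective. Hence the connecting map $\delta:H^{n-1}(L_1^{(k)})\to H^n(L_1^{(0)})$ is zero.

\textbf{Step 2:} Let $c\in H^{n-1}(X_0,\LL)$. After refining the cover, represent it by a \v Cech cocycle $(c_{\alpha_0\cdots\alpha_{n-1}})$. The cochain $\psi(s_{\alpha_0})(c_{\alpha_0\cdots\alpha_{n-1}})$ lifts the cocycle $\psi(s_k)(c)$ to $L_1^{(k+1)}$. By Lemma \ref{lem:change}, its coboundary is
\[
\bigl(\psi(s_{\alpha_1})-\psi(s_{\alpha_0})\bigr)(c_{\alpha_1\cdots\alpha_n})
=\frac{t^{k+1}}r\,e_{\alpha_0\alpha_1}\cdot\varphi_{r-1}(s)(c_{\alpha_1\cdots\alpha_n}).
\]
Together with Step 1 this gives
\[
e\cup\varphi_{r-1}(s)(c)=r\,\delta\bigl(\psi(s_k)(c)\bigr)=0\quad\text{in }H^n(X_0,\omega_{X_0}).
\]

\textbf{Step 3:} By Lemma \ref{lem:surj}, every element of $H^{n-1}(X_0,L_{1-r}^{(0)})$ has the form $\varphi_{r-1}(s)(c)$. The space $X_0$ is Cohen--Macaulay and $L_r$ is invertible, so the pairing
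\[
H^1(X_0,L_r^{(0)})\times H^{n-1}(X_0,L_{1-r}^{(0)})\longrightarrow H^n(X_0,\omega_{X_0})=\C
\]
is perfect. Hence $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Given $m\geq1$, choose $r$ as above with $r\ge m$, and put $j=m-1$. By Proposition \ref{pro:lift}, the section $s$ has a lift $s_k$ for every $k$. The surjection of Lemma \ref{lem:surj} factors through $\varphi_j(s_k)$. So $H^q(L_{1-m}^{(k)})\to H^q(L_{1-m}^{(0)})$ is surjective for all $q$ and $k$.

For $l\in\Z$ and $k\geq 1$, consider the exact sequence
\begin{equation}\label{eq:thick}
0\longrightarrow L_l^{(k-1)}\overset{t}{\longrightarrow}L_l^{(k)}\longrightarrow L_l^{(0)}\longrightarrow0.
\end{equation}
We have shown that its connecting maps vanish for $l=1-m$. Hence
\[
h^q(L_l^{(k)})=(k+1)\,h^q(L_l^{(0)})\quad\text{for all }q\text{ and }k
\]
when $l=1-m$. By Lemma \ref{lem:CM}(3), the same equalities hold for $l=m$. They force the connecting maps of \eqref{eq:thick} to vanish for $l=m$ as well. Thus $H^q(L_m^{(k)})\to H^q(L_m^{(0)})$ is surjective for all $k$.

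These spaces are finite dimensional, so their inverse limit also surjects onto $H^q(L_m^{(0)})$. By Grauert's comparison theorem this limit is the completion of $(R^qg_*L_m)_0$, and the first assertion follows. For $q=0$ it says that the locally free sheaf $g_*L_m$ has rank $h^0(L_m^{(0)})$. By Lemma \ref{lem:CM} and generic base change, this rank is $P_m(X_t)$ for small $t\neq0$.
\end{proof}

\section{The Minimal Model Program away from the Double Locus}\label{sec:mmp}

Condition \eqref{N} makes sense for any mild degeneration. The following lemma shows that it separates the programs of the different components.

\begin{lemma}\label{lem:avoid}
Let $g$ be a mild degeneration satisfying \eqref{N}. Let $Y$ be a component of $X_0$, and put $E:=D\cap Y$. Let $\phi:Y\to Z$ be a projective contraction of a $(K_Y+E)$-negative extremal ray.
\begin{enumerate}
\item If $\phi$ is bimeromorphic, then $\Ex(\phi)\cap E=\emptyset$.
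\item If $\dim Z<\dim Y$ and $E\ne\emptyset$, then $\phi$ is a $\PP^1$-bundle and $E$ is a section.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a positive dimensional fiber of $\phi$ meets $E$; this is automatic in case (2). By \eqref{N}, no curve in $E$ is contracted, so $\phi|_E$ is finite. Some contracted curve meets $E$, and all contracted curves are numerically proportional. Since $E$ is Cartier, we get
\begin{equation}\label{eq:EC}
E\cdot C\ge1\quad\text{for every contracted curve }C.
\end{equation}
A fiber of dimension at least two would then meet $E$ in a positive dimensional set. So all fibers have dimension at most one.

(1) We derive a contradiction by an argument of Mori \cite{Mor88}. Let $C$ be an irreducible contracted curve. By \eqref{eq:EC} it meets $E$, hence it meets the smooth locus of $Y$. We have $R^1\phi_*\OO_Y=0$ by relative Kawamata--Viehweg vanishing. We also have $R^1\phi_*\omega_Y=0$, by Grauert--Riemenschneider vanishing and because $Y$ has rational singularities. As $R^2\phi_*$ vanishes on coherent sheaves, $R^1\phi_*$ vanishes on all coherent quotients of $\OO_Y$ and $\omega_Y$.

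It follows that $C\cong\PP^1$, and that the line bundle $M:=(\omega_Y|_C)/\text{torsion}$ has degree at least $-1$. If $aK_Y$ is Cartier, there is a nonzero map $M^{\otimes a}\to\omega_Y^{[a]}|_C$. Hence $K_Y\cdot C\ge-1$. With \eqref{eq:EC} this gives $(K_Y+E)\cdot C\ge0$, a contradiction.

(2) A general fiber $F$ is $\PP^1$, and $(K_Y+E)\cdot F<0$ gives $E\cdot F=1$. Every component of $E$ is finite over $Z$ and therefore dominates $Z$. So $E$ is irreducible, hence smooth, and $E\to Z$ is finite and bimeromorphic. Since $Z$ is normal, this map is an isomorphism.

Now $Z$ is smooth, $Y$ is Cohen--Macaulay and $\phi$ is equidimensional. So $\phi$ is flat with Cohen--Macaulay fibers. Each fiber has degree one on $E$, so it is irreducible and reduced by \eqref{eq:EC}. Its arithmetic genus is zero, so it is $\PP^1$.
\end{proof}

\begin{lemma}\label{lem:blowdown}
In case (2) of Lemma \ref{lem:avoid}, there is a bimeromorphic morphism $X\to X'$ onto a mild degeneration satisfying \eqref{N}. It contracts $Y$ and maps every other component isomorphically onto its image.
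\end{lemma}

\begin{proof}
Since $E$ is irreducible, $Y$ meets exactly one other component $Y_j$, and $E$ is a connected component of $D$. The space $X$ is smooth along $Y$, and the normal bundle $\OO_Y(-E)$ has degree $-1$ on the fibers of $\phi$. By the Fujiki--Nakano criterion \cite{FN71}, $X$ is the blow-up of a space $X'$ along $Z$, and $X'$ is smooth along $Z$.

The function $t$ descends to $X'$. Its divisor on the blow-up is $Y+Y_j$ near $Y$, and $Y_j$ contains no fiber of $\phi$. Hence $dt\ne0$ along $Z$, so $X_0'$ is smooth there. The map from $Y_j$ onto its image is the blow-up of the Cartier divisor $Z$, which is an isomorphism. The new double locus is $D\setminus E$, and nothing has changed near it.
\end{proof}

We say that a mild degeneration is \emph{admissible} if it satisfies \eqref{N}, its components are $\Q$-factorial, and either all components are projective, or $n=3$ and all components are K\"ahler.

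\begin{remark}\label{rmk:step}
Let $g$ be admissible. By Lemma \ref{lem:avoid}(1) and Proposition \ref{pro:step}, every flip or divisorial contraction of $(Y_i,D_i)$ extends to a map $X\dashrightarrow X^+$ to an admissible degeneration. The other pairs $(Y_j,D_j)$ are unchanged. The step preserves the sections of $m(K_{Y_i}+D_i)$, and it is an isomorphism near $D$. Therefore
\[
H^0\bigl(X_0,\omega_{X_0}^{[m]}\bigr)=H^0\bigl(X_0^+,\omega_{X_0^+}^{[m]}\bigr)\quad\text{for }m\ge1.
\]
This identification is compatible with restriction from $g_*L_m$, as one checks at general points of the components.
\end{remark}

\begin{proposition}\label{pro:reduce}
Let $g$ be admissible, and assume that $\kappa(Y_i)\ge0$ for some $i$. Then $g$ is bimeromorphic to an admissible degeneration $g'$ with the following properties. Every $K_{Y_i'}+D_i'$ is pseudoeffective, and the components of $X_0$ with nonnegative Kodaira dimension map bimeromorphically to distinct components of $X_0'$. If the components of $X_0$ are projective, so are those of $X_0'$.
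\end{proposition}

\begin{proof}
Suppose that $K_{Y_i}+D_i$ is not pseudoeffective. Then $\kappa(Y_i)=-\infty$. So there is another component, and $D_i\neq\emptyset$. There is a $(K_{Y_i}+D_i)$-program that ends with a Mori fiber space. In the K\"ahler case this is Theorem \ref{thm:DH}. In the projective case we run the program with scaling of an ample divisor \cite{BCHM10}. Extend its steps by Remark \ref{rmk:step}, and then contract this component by Lemma \ref{lem:blowdown}. We conclude by induction on the number of components.
\end{proof}

\section{Degenerations of Threefolds}\label{sec:threefold}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
We prove the theorem for all admissible degenerations with $n=3$.

\textbf{Step 1:} Assume that every $K_{Y_i}+D_i$ is pseudoeffective. We show that $(g_*L_m)_0\to H^0(X_0,L_m^{(0)})$ is surjective.

Apply Theorem \ref{thm:DH} to one component after another. By Remark \ref{rmk:step}, we may assume that every $K_{Y_i}+D_i$ is nef. Now $X_0$ is a connected slc threefold with K\"ahler normalization, and $K_{X_0}$ is nef. Theorem \ref{thm:Das} leaves two cases.

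\textbf{Case I:} $K_{X_0}$ is semiample. The assertion follows from Theorem \ref{thm:extension}.

\textbf{Case II:} $K_{X_0}$ is numerically trivial. If $H^0(X_0,L_m^{(0)})=0$, there is nothing to prove. Otherwise, a power of a nonzero section is a nonzero section $\sigma$ of a line bundle $L_r^{(0)}$ with $r>0$. Each component is K\"ahler, so on each component $\sigma$ vanishes either identically or nowhere. Since $X_0$ is connected, $\sigma$ vanishes nowhere, and we are in Case I.

\textbf{Step 2:} We prove the inequality. It is trivial if all components have Kodaira dimension $-\infty$. By Proposition \ref{pro:reduce}, we may therefore assume that we are in the situation of Step 1. Then $P_m(g)=h^0(X_0,L_m^{(0)})$.

A section of $mK_{Y_i}$ is a section of $m(K_{Y_i}+D_i)$ that vanishes along $D_i$, so it extends by zero to $X_0$. We obtain an injection
\[
\bigoplus_iH^0(Y_i,mK_{Y_i})\hookrightarrow H^0(X_0,L_m^{(0)}).
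\]
The $Y_i$ are canonical, so the left hand side has dimension $\sum_iP_m(Y_i)$.
\end{proof}

\section{Degenerations with a Component of General Type}\label{sec:volume}

In higher dimension, the components that are not of log general type are not covered by the existence of minimal models in \cite{BCHM10}. The next lemma shows that a finite part of the program is enough for us.

\begin{lemma}\label{lem:h1}
Let $(Y,E)$ be a $\Q$-factorial projective dlt pair of dimension $n\geq 2$ such that $K_Y+E$ is pseudoeffective, and let $\eta>0$. There is a finite sequence of $(K_Y+E)$-flips and divisorial contractions $Y\dashrightarrow Y'$ such that
\[
h^1\bigl(Y',m(K_{Y'}+E')\bigr)\le\eta\, m^n
\]
for all sufficiently large and divisible $m$.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$ and an integer $c$ such that $K_Y+E+H$ and $cH-(K_Y+E+H)$ are ample. Let $0<\varepsilon<1$ be rational. By \cite{BCHM10}, the $(K_Y+E)$-program with scaling of $H$ reaches in finitely many steps a model $Y'$ on which
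\[
M:=L+\varepsilon H'
\]
is nef. Here $L:=K_{Y'}+E'$, and $H'$ is the transform of $H$.

We first bound $M^{n-1}\cdot H'$ independently of $\varepsilon$. Let $p:W\to Y$ and $q:W\to Y'$ be a common resolution. The divisor $p^*(K_Y+E+\varepsilon H)-q^*M$ is effective. Hence $c\,p^*H-q^*M$ is pseudoeffective. The divisor $q^*H'-p^*H$ is $q$-exceptional, and both $q^*M$ and $p^*H$ are nef. Replacing the factors $q^*M$ one at a time, we get
\begin{equation}\label{eq:bound}
M^{n-1}\cdot H'=(q^*M)^{n-1}\cdot p^*H\le c^{n-1}H^n.
\end{equation}

Choose $b$ such that $bH$ is very ample and $bH'$ is Cartier. Let $G\subset Y'$ be the transform of a general member of $|bH|$. It is an integral Cartier divisor. The system $|G|$ has a member that does not contain $G$, so $h^0(G,mM-jG)\le h^0(G,mM)$ for $j\ge0$. For sufficiently divisible $m$ we have $mL\sim mM-(m\varepsilon/b)G$. The exact sequences
\[
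0\to\OO_{Y'}(mM-(j+1)G)\to\OO_{Y'}(mM-jG)\to\OO_G(mM-jG)\to0
\]
for $0\le j<m\varepsilon/b$ give
\[
h^1(Y',mL)\le h^1(Y',mM)+\frac{m\varepsilon}{b}\,h^0(G,mM).
\]
Since $M$ is nef, the first term is $O(m^{n-1})$ and asymptotic Riemann--Roch applies on $G$ \cite[1.4.40, 1.4.41]{Laz04}. By \eqref{eq:bound},
\[
h^1(Y',mL)\le\varepsilon\,\frac{c^{n-1}H^n}{(n-1)!}\,m^n+O(m^{n-1}).
\]
It remains to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
We again work with admissible degenerations, now with projective components. We have $\vol(K_{Y_i}+D_i)\ge\vol(K_{Y_i})$, and the right hand side is a birational invariant of varieties with canonical singularities. By Proposition \ref{pro:reduce}, it is therefore enough to prove the second assertion. Put $v:=\sum_i\vol(K_{Y_i}+D_i)$, and let $\ell$ be the number of components.

Fix $\eta>0$ and apply Lemma \ref{lem:h1} to every $(Y_i,D_i)$. By Remark \ref{rmk:step}, these steps extend to $X$, and they change neither $v$ nor the numbers $P_m(g)$. So we may assume that the estimate of Lemma \ref{lem:h1} holds on every component.

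The cokernel of $\OO_{X_0}\to\bigoplus_i\OO_{Y_i}$ has a finite resolution by sums of structure sheaves of strata of $D$. These strata are projective of dimension less than $n$. Hence, for sufficiently large and divisible $m$,
\begin{align*}
h^0(X_0,L_m^{(0)})&=\frac{v}{n!}\,m^n+o(m^n),\\
h^1(X_0,L_m^{(0)})&\le\ell\eta\,m^n+O(m^{n-1}).
\end{align*}

Let $R:=(R^1g_*L_m)_0$, which is a finitely generated $\C\{t\}$-module. We have an exact sequence
\[
0\to(g_*L_m)_0/t(g_*L_m)_0\to H^0(X_0,L_m^{(0)})\to\ker(t:R\to R)\to0.
\]
Moreover $\dim\ker(t:R\to R)\le\dim R/tR\le h^1(X_0,L_m^{(0)})$. Therefore
\[
h^0(X_0,L_m^{(0)})-h^1(X_0,L_m^{(0)})\le P_m(g)\le h^0(X_0,L_m^{(0)}).
\]
The number $\vol(g)$ is the canonical volume of a very general fiber, so it can be computed along the multiples of any fixed integer. We obtain $v-n!\,\ell\eta\le\vol(g)\le v$. Since $\eta$ was arbitrary, $\vol(g)=v$.
\end{proof}

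\begin{proof}[Proof of Corollary \ref{cor:kollar}]
In both situations $\vol(g)>0$. By upper semicontinuity, $P_m(X_t)\ge P_m(g)$ for every $t\neq0$, so all these fibers are of general type. For some $m$, the $m$-th pluricanonical map is then bimeromorphic onto its image on uncountably many fibers. Hence $X\dashrightarrow\PP_\DD(g_*\omega_X^{\otimes m})$ is bimeromorphic onto its image, and $g$ is Moishezon. The inequality follows from Theorem \ref{thm:takayama}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Theorem \ref{thm:threefold} applies to degenerations that have no K\"ahler model.

\begin{example}\label{ex:K3}
Let $\mathcal B\to\DD$ be a semistable family of curves whose central fiber consists of two smooth curves $B_1,B_2$ meeting in two points. The loop in the dual graph defines an infinite cyclic cover $\widetilde{\mathcal B}\to\mathcal B$. Let $S$ be a K3 surface with an automorphism $\sigma$ of infinite order, and put
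\[
X:=(\widetilde{\mathcal B}\times S)/\Z,
\]
where the generator acts on $S$ by $\sigma$. Then $X\to\DD$ is semistable, and its components $B_i\times S$ are K\"ahler. The double locus consists of two copies of $S$, so \eqref{N} holds.

No smooth fiber $X_t$ is in class $\mathcal C$. Otherwise, a K\"ahler current on $X_t$ would restrict to a general fiber of $X_t\to\mathcal B_t$ and give a $\sigma$-invariant big class on $S$. The positive part of its Zariski decomposition would be an invariant $(1,1)$-class of positive square. By the Hodge index theorem, $\sigma^*$ would lie in a compact group of isometries of $H^2(S,\mathbb R)$. As it preserves the integral lattice, it would have finite order. This is impossible, because $\operatorname{Aut}(S)$ acts faithfully on $H^2(S,\Z)$.
\end{example}

\begin{example}
In Example \ref{ex:K3}, take $B_1=B_2=\PP^1$. Let $\sigma$ act on $H^0(S,K_S)$ by a number that is not a root of unity; such automorphisms exist by \cite{McM02}. Then $K_{X_0}$ is trivial on both components but is not torsion. The central fiber is an \'etale double cover of a threefold of the type constructed in \cite[Theorem 1.5]{Das26} when $\sigma$ is a square, and the smooth fibers are of the type considered in \cite{Mag17}. So the central fiber in Case II of Section \ref{sec:threefold} can indeed fail to have semiample canonical sheaf.
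\end{example}

\begin{remark}\label{rmk:open}
Consider a smooth deformation of a non-projective Moishezon manifold. Blow-ups with centers in the central fiber, followed by semistable reduction, give a degeneration with projective components. In general it violates \eqref{N}. Removing \eqref{N} from Theorem \ref{thm:volume} would therefore show that small deformations of Moishezon manifolds of general type are of general type. This is expected in \cite{Kol21}, and our argument does not reach it. The difficulty is that a $K_X$-negative curve in the double locus can be extremal on one component and not on another.
\end{remark}

\end{document}
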